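\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title[Artin--Mazur zeta functions]{Transcendental Artin--Mazur zeta functions for automorphisms of complex varieties}
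\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin and Mazur asked whether the zeta function that counts the isolated periodic points of a map is algebraic. We give a negative answer for automorphisms of smooth complex varieties, both projective and affine. In every dimension at least three, we construct an automorphism of a smooth projective rational variety whose zeta function has a natural boundary. In every dimension at least four, we construct a polynomial automorphism of affine space, with finitely many points of each period, whose zeta function has infinitely many essential singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

Let $f$ be an automorphism of a smooth variety $X$. Following Artin and Mazur \cite{AM65}, denote by $N_n(f)$ the number of \emph{isolated} fixed points of $f^n$, counted without multiplicity. The \emph{Artin--Mazur zeta function} of $f$ is
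$$
\zeta_f(z)\coloneqq\exp\Big(\sum_{n\ge1}\frac{N_n(f)}{n}z^n\Big).
$$
Its radius of convergence is positive when $X$ is projective (see \cite{DNT17}) or an affine space (by B\'ezout's inequality). As in \cite{BCH20}, we call $f$ \emph{confined} if the set $\Fix(f^n)$ is finite for every $n\ge1$. In that case $N_n(f)=\#\Fix(f^n)$.

\subsection{The question of Artin and Mazur}
When $\zeta_f$ is algebraic, a finite amount of data determines all the numbers $N_n(f)$. The question of algebraicity goes back to \cite[Question 2, p.~84]{AM65}, and that of generic rationality to Smale \cite[Problem 4.5]{Sma67}. Both were posed for real manifolds. We consider the version for complex algebraic automorphisms.

\begin{question}\label{q-AM}
Let $f$ be an automorphism of a smooth projective variety, or a polynomial automorphism of an affine space. Is $\zeta_f$ algebraic over $\C(z)$?
\end{question}

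\begin{remark}\label{rmk-known}
The zeta function is even rational for each of the following classes of maps.
\begin{itemize}
\item[(i)] Axiom A diffeomorphisms (Manning \cite{Man71}).
\item[(ii)] Rational maps of $\PP^1$ of degree at least two (Hinkkanen \cite{Hin94}).
\item[(iii)] Endomorphisms of real tori, and so those of abelian varieties (Baake, Lau and Paskunas \cite{BLP10}).
\item[(iv)] Holomorphic self-maps of compact complex manifolds such that no eigenvalue at a periodic point is a root of unity. Here $N_n(f)$ is the Lefschetz number of $f^n$.
\end{itemize}
Algebraicity fails for subshifts \cite{BL70} and for $C^r$ diffeomorphisms \cite{Kal00}. It also fails for algebraic maps in positive characteristic \cite{Bri12,BC18,BCH20}, where inseparability is the cause. Over $\C$, Bouamra, Hassani and Maillard \cite[Appendix D]{BHM05} found computational evidence of a transcendental zeta function for certain birational maps of the plane. We know of no earlier example of an automorphism of a complex variety with a transcendental zeta function. The introduction of \cite{BCH20} contains further references.
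\end{remark}

\noindent\textbf{Difficulty.}
On a projective manifold, $N_n(f)$ differs from the Lefschetz number only because of cycles having a root of unity as an eigenvalue. Producing one such cycle costs one algebraic condition, while a family of automorphisms has only finitely many parameters. So we need a mechanism that produces infinitely many degenerate cycles at once and still lets us count them. On affine space, the same problem arises for the cycles that are lost at infinity.

\subsection{Main result}
We answer both parts of Question \ref{q-AM} in the negative. Recall that a power series is \emph{holonomic} if it satisfies a nontrivial linear differential equation over $\C(z)$. Algebraic power series are holonomic.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item For every $k\ge3$, there is an automorphism of a smooth projective rational variety of dimension $k$ whose zeta function is meromorphic on a disc and has the boundary circle as a natural boundary.
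\item For every $k\ge4$, there is a confined polynomial automorphism of $\C^k$ whose zeta function has infinitely many essential singularities.
\end{enumerate}
These zeta functions are not holonomic, and hence are transcendental over $\C(z)$.
\end{maintheorem}

Throughout, a \emph{natural boundary} is a circle across no point of which the function continues meromorphically.

\subsection{Strategy: resonance and reversibility}
Both examples are skew products over a surface automorphism whose periodic points are completely known.

For (1), we start with a hyperbolic automorphism of an abelian surface. It preserves an indefinite Hermitian form, and hence a line bundle $L$. Over a periodic point, the return map multiplies the fibre of $L$ by a root of unity. The compactified fibre contains two isolated fixed points, unless that root of unity is $1$. These \emph{resonant} fibres are governed by quadratic congruences, and their number involves a sum over the divisors of a Fibonacci number. Dividing by a group of order three makes the example rational.

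\begin{theorem}[Projective example]\label{thm-proj}
There are a $\PP^1$-bundle $X$ over a smooth projective rational surface and an automorphism $f$ of $X$ such that
$$
\zeta_f(z)=\frac{\exp\Phi(z)}{(1-47z+z^2)^2(1-z)^8},
$$
where $\Phi$ is holomorphic on $|z|<9-4\sqrt5$, and the circle $|z|=9-4\sqrt5$ is a natural boundary of $\Phi'$.
\end{theorem}

For (2), we drive an inhomogeneous linear recurrence by a reversible H\'enon map. Over a cycle that is symmetric under time reversal, the return map is a nonzero translation, so the fibre has no periodic point. Over every other cycle, each fibre has exactly one.

\begin{theorem}[Affine example]\label{thm-aff}
Let $t\in\C$ be transcendental. Define $F\colon\C^4\to\C^4$, $(x,y,u,v)\mapsto(x',y',u',v')$, by
\begin{align*}
x'&=y, & u'&=u+t(y-x)v+1,\\
y'&=y^2-20-x, & v'&=v+t(y'-x)u'+1.
\end{align*}
Then $F$ is a confined polynomial automorphism, and
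$$
\zeta_F(z)=\frac1{1-2z}\exp\Big(-\sum_{j\ge1}\kappa_j\frac{2z^j+3z^{2j}}{1-2z^{2j}}\Big),
\qquad \kappa_j\coloneqq\frac1j\prod_{p\mid j}(1-p),
$$
where $p$ runs over primes. This function has an essential singularity at every $z$ such that $z^{2j}=1/2$ for some $j\ge1$.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
\item[(i)] The base surface in Theorem \ref{thm-proj} is a rational Kummer example as in Cantat and Favre \cite{CF03}. The multipliers of $L$ are analogues of the phases attached to periodic orbits of quantized cat maps (see Keating \cite{Kea91}).
\item[(ii)] Natural boundaries produced by divisibility properties of recurrence sequences occur in \cite{BMW14,BC18}. The convergence argument in Lemma \ref{lem-lambert} is that of Romanoff's theorem \cite{Rom34}, in the short form due to Erd\H{o}s and Tur\'an.
\item[(iii)] Lemma \ref{lem-coding} is a case of the horseshoe theorem of Devaney and Nitecki \cite{DN79}, which we prove by the contraction method of \cite{SM98}. Symmetric cycles of reversible maps are classical (see \cite{Dev76}). Kim, Lee and Park \cite{KLP03} counted symmetric sequences and obtained exponential factors in zeta functions of actions of the infinite dihedral group.
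\end{itemize}
\end{remark}

\section{Preliminary}

We write $\ee(x)\coloneqq\exp(2\pi ix)$. The symbols $\varphi$, $\mu$ and $\tau$ denote Euler's function, the M\"obius function and the number of divisors. We use two classical estimates (see \cite[Theorems 315 and 323]{HW08}): for $m\ge3$,
\begin{equation}\label{eq-HW}
\tau(m)=O(m^{1/4}),\qquad \sum_{d\mid m}\frac1d=O(\log\log m).
\end{equation}

\subsection{A hyperbolic matrix}
Put
$$
g=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
J=g-g^{-1}=\begin{pmatrix}1&2\\2&-1\end{pmatrix},\qquad
B=\begin{pmatrix}2&-1\\-1&-2\end{pmatrix},
$$
and write $B(x,y)=x^{T}By$. Direct computation gives
\begin{equation}\label{eq-matrices}
\begin{gathered}
g^TBg=B,\qquad J^2=B^2=5I,\qquad \det J=-5,\\
B(y,Jx)=-5\det(x,y).
\end{gathered}
\end{equation}
The eigenvalues of $g$ are $\theta^{\pm1}$ with $\theta=(3+\sqrt5)/2$. Consider the integers
$$
a_n=\frac{\theta^n-\theta^{-n}}{\sqrt5},\qquad b_n=\theta^n+\theta^{-n}.
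$$
The sequence $(a_n)_{n\ge1}=(1,3,8,21,\dots)$ is strictly increasing. By the Cayley--Hamilton theorem, $g^{\pm n}=a_ng^{\pm1}-a_{n-1}I$. Hence
\begin{equation}\label{eq-powers}
g^n-g^{-n}=a_nJ,\qquad g^n+g^{-n}=b_nI,\qquad b_n^2-5a_n^2=4.
\end{equation}

\begin{lemma}\label{lem-div}
\leavevmode
\begin{enumerate}
\item For $n\ge1$, we have $\gcd(3b_n,a_n)=\gcd(6,a_n)$.
\item For each $d\ge1$, there is an integer $r(d)\ge1$ such that $d\mid a_n$ if and only if $r(d)\mid n$. Moreover, $r(a_m)=m$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the last equality of \eqref{eq-powers}, $a_n$ and $b_n$ have the same parity and their greatest common divisor divides $2$. So $\gcd(b_n,a_n)=\gcd(2,a_n)$. In particular $3\mid a_n$ implies $3\nmid b_n$, and (1) follows.

Since $g^n=a_ng-a_{n-1}I$, we have $d\mid a_n$ if and only if $g^n$ is scalar modulo $d$. Take $r(d)$ to be the order of $g$ in $\mathrm{GL}_2(\Z/d\Z)$ modulo scalars. Finally, $r(a_m)=m$ because $0<a_n<a_m$ for $0<n<m$.
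\end{proof}

\subsection{Quadratic congruences}
Define
$$
w(d)\coloneqq\frac{\varphi(d)\gcd(6,d)^2}{d^2},\qquad\text{so that}\qquad 0<w(d)\le\frac{36}{d}.
$$

\begin{lemma}\label{lem-count}
Let $m\ge1$.
\begin{enumerate}
\item The number of pairs $x,y\in(\Z/m\Z)^2$ with $6\det(x,y)=0$ is $m^3\sum_{d\mid m}w(d)$.
\item The number of $x\in(\Z/m\Z)^2$ with $3B(x,x)=0$ is at most $30\,m\,\tau(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the orthogonality of characters, the number is
$$
\frac1m\sum_{j\bmod m}\sum_{x,y}\ee\Big(\frac{6j\det(x,y)}m\Big)=m\sum_{j\bmod m}\gcd(6j,m)^2.
$$
Indeed, the sum over $y$ is $m^2$ if $6jx=0$, and is zero otherwise. For $d\mid m$, there are $\varphi(d)$ residues $j$ of additive order $d$. Each has $\gcd(6j,m)=(m/d)\gcd(6,d)$, which gives the formula.

(2) The number is $\frac1m\sum_{j\bmod m}G_j$, where $G_j=\sum_x\ee(3jB(x,x)/m)$. We have
\begin{align*}
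|G_j|^2&=\sum_{y}\ee\Big(\frac{3jB(y,y)}m\Big)\sum_x\ee\Big(\frac{6jB(x,y)}m\Big)\\
&\le m^2\,\#\{y\in(\Z/m\Z)^2 : 6jBy=0\}.
\end{align*}
As $B^2=5I$, the condition $6jBy=0$ implies $30jy=0$. Thus $|G_j|\le m\gcd(30j,m)\le30\,m\gcd(j,m)$. We conclude by
$\sum_{j\bmod m}\gcd(j,m)=\sum_{d\mid m}d\,\varphi(m/d)\le m\,\tau(m)$.
\end{proof}

\subsection{A Lambert series}
Put $W_n\coloneqq\sum_{d\mid a_n}w(d)$. Then $0<W_n\le36(1+\log a_n)=O(n)$.

\begin{lemma}\label{lem-lambert}
The unit circle is a natural boundary of $W(z)\coloneqq\sum_{n\ge1}W_nz^n$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-romanoff}
\sum_{d\ge1}\frac{w(d)}{r(d)}<\infty.
\end{equation}
Let $m\ge2$. If $r(d)\le m$, then $d$ divides $a_1\cdots a_m$, which is at most $\theta^{m^2}$. By \eqref{eq-HW}, $\sum_{r(d)\le m}w(d)=O(\log m)$. So the terms of \eqref{eq-romanoff} with $2^j\le r(d)<2^{j+1}$ contribute $O((j+1)2^{-j})$, and \eqref{eq-romanoff} follows.

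For $|z|=s<1$ and $r\ge1$, we have
\begin{equation}\label{eq-dominate}
(1-s)\Big|\frac{z^r}{1-z^r}\Big|\le\frac{(1-s)s^r}{1-s^r}\le\frac1r.
\end{equation}
By Lemma \ref{lem-div}(2) and absolute convergence,
$$
W(z)=\sum_{d\ge1}w(d)\frac{z^{r(d)}}{1-z^{r(d)}}\qquad(|z|<1).
$$
Let $\xi$ be a root of unity of order $m$. Put $z=s\xi$ and let $s\to1^-$. Then $(1-s)z^r/(1-z^r)$ tends to $1/r$ if $m\mid r$, and to $0$ otherwise. By \eqref{eq-romanoff}, \eqref{eq-dominate} and dominated convergence,
$$
\lim_{s\to1^-}(1-s)W(s\xi)=\sum_{d\,:\,m\mid r(d)}\frac{w(d)}{r(d)}\ge\frac{w(a_m)}m>0.
$$
A meromorphic continuation across an arc would thus have a pole at every root of unity in that arc. This is impossible, because poles are isolated.
\end{proof}

\section{Multipliers of an invariant line bundle}\label{sec-mult}

In this section, we construct the line bundle and count its resonant fibres. Put
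$$
\rho=\ee(1/3),\qquad \Gamma=\Z^2+\rho\Z^2,\qquad A=\C^2/\Gamma,\qquad \sigma=g^2.
$$
Then $A$ is the square of an elliptic curve. Let $\mathcal G\subset\mathrm{GL}_2(\C)$ be the commutative group generated by $\sigma$ and the scalar $\rho$. It preserves $\Gamma$ and the Hermitian form
$$
H(v,v')\coloneqq\frac{6\,v^TB\,\overline{v'}}{\Imm\rho}.
$$
Let $\omega\coloneqq\frac16\Imm H$. For $x,y,x',y'\in\R^2$, we have
\begin{equation}\label{eq-omega}
\omega(x+\rho y,\,x'+\rho y')=B(y,x')-B(x,y').
\end{equation}
In particular, $\omega$ is alternating and takes integer values on $\Gamma\times\Gamma$.

For $\gamma\in\Gamma$, consider the Appell--Humbert factor
$$
\alpha(\gamma,v)\coloneqq\exp\Big(\pi H(v,\gamma)+\frac\pi2H(\gamma,\gamma)\Big).
$$
It satisfies $\alpha(\gamma+\gamma',v)=\alpha(\gamma,v+\gamma')\,\alpha(\gamma',v)$, since the quotient of the two sides is $\exp(-\pi i\Imm H(\gamma',\gamma))=1$. Hence the quotient of $\C^2\times\C$ by the action
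$$
\gamma\cdot(v,s)=(v+\gamma,\ \alpha(\gamma,v)s)
$$
is a line bundle $L$ on $A$. For $T\in\mathcal G$, we have $\alpha(T\gamma,Tv)=\alpha(\gamma,v)$. So $(v,s)\mapsto(Tv,s)$ defines an action of $\mathcal G$ on $L$ that covers its action on $A$.

\begin{definition}
Let $T\in\mathcal G$ fix a point $P\in A$. The \emph{multiplier} $\chi_T(P)$ is the scalar by which $T$ acts on the fibre $L_P$. We call $P$ \emph{resonant} for $T$ if $\chi_T(P)=1$. Denote by $R(T)$ the number of resonant fixed points of $T$.
\end{definition}

\begin{lemma}\label{lem-mult}
Let $v\in\C^2$ represent a fixed point $P$ of $T\in\mathcal G$, and put $\gamma=Tv-v\in\Gamma$. Then
$$
\chi_T(P)=\ee(-3\,\omega(v,\gamma))=\ee(-3\,\omega(v,Tv)).
$$
If moreover $\rho P=P$, then $P$ is resonant for $T$.
\end{lemma}

\begin{proof}
The point $(Tv,s)=(v+\gamma,s)$ is equivalent to $(v,\alpha(\gamma,v)^{-1}s)$. So $\chi_T(P)=\alpha(\gamma,v)^{-1}$. From $H(v+\gamma,v+\gamma)=H(v,v)$ we get $2\Ree H(v,\gamma)+H(\gamma,\gamma)=0$. Hence
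$$
\alpha(\gamma,v)=\exp(\pi i\Imm H(v,\gamma))=\ee(3\,\omega(v,\gamma)).
$$
The second formula follows from $\omega(v,v)=0$. If $\rho P=P$, then $3v=(1-\overline\rho)(1-\rho)v\in\Gamma$, and so $3\,\omega(v,\gamma)\in\Z$.
\end{proof}

\begin{proposition}\label{prop-res}
For $n\ge1$, with $\eta$ running over the three cube roots of unity, we have
\begin{align}
\sum_\eta\#\Fix(\eta\sigma^n)&=3(\theta^{4n}+\theta^{-4n}+4),\label{eq-total}\\
R_n\coloneqq\sum_\eta R(\eta\sigma^n)&=\sqrt5\,\theta^{3n}W_n+O(\theta^{5n/2}).\label{eq-res}
\end{align}
\end{proposition}

\begin{proof}
Let $T=\eta\sigma^n$. Since $\tr\sigma^n=b_{2n}$ and $\det\sigma=1$, we have
$$
\det(T-I)=\eta(\eta+\overline\eta-b_{2n})\neq0.
$$
The map $v\mapsto Tv-v$ identifies $\Fix(T)\subset A$ with $\Gamma/(T-I)\Gamma$, a group of order $|\det(T-I)|^2$. So the left side of \eqref{eq-total} is $(b_{2n}-2)^2+2(b_{2n}+1)^2=3(b_{2n}^2+2)$, as required. We now compute the terms of $R_n$.

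\smallskip
\noindent\textbf{Case $\eta=1$.}
By \eqref{eq-powers},
$$
\sigma^n-I=g^n\cdot a_nJ,\qquad \sigma^n-\sigma^{-n}=a_nb_nJ.
$$
Thus the fixed points of $\sigma^n$ are represented, once each, by the vectors $v=x+\rho y$ with $x=(a_nJ)^{-1}x'$ and $y=(a_nJ)^{-1}y'$, where $x'$ and $y'$ run over $\Z^2/a_nJ\Z^2$. By \eqref{eq-omega} and \eqref{eq-matrices},
\begin{align*}
\omega(v,\sigma^nv)&=B\big(y,(\sigma^n-\sigma^{-n})x\big)\\
&=-5a_nb_n\det(x,y)=\frac{b_n\det(x',y')}{a_n}.
\end{align*}
By Lemmas \ref{lem-mult} and \ref{lem-div}(1), the point is resonant if and only if $a_n$ divides $6\det(x',y')$. The reduction map $\Z^2/a_nJ\Z^2\to(\Z/a_n\Z)^2$ is $5$-to-$1$. So Lemma \ref{lem-count}(1) gives
$$
R(\sigma^n)=25\,a_n^3W_n=\sqrt5\,\theta^{3n}W_n+O(n\theta^n).
$$

\smallskip
\noindent\textbf{Case $\eta\ne1$.}
Put $m=b_{2n}+1$. Then
$$
(T-I)(\overline\eta I-\sigma^{-n})=\sigma^n+\sigma^{-n}-(\eta+\overline\eta)I=mI.
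$$
The natural map $\Z^2\to\Gamma/(T-I)\Gamma$ is surjective, because $\Gamma=\Z^2+\overline\eta\Z^2$ and $\overline\eta x\equiv T\overline\eta x=\sigma^nx$ for $x\in\Z^2$. Its kernel contains $m\Z^2$ and its target has order $m^2$. Hence it induces an isomorphism from $(\Z/m\Z)^2$.

The fixed point corresponding to $\gamma\in\Z^2$ is represented by $v=(\overline\eta\gamma-\sigma^{-n}\gamma)/m$. As $\gamma$ is real and $\Imm\overline\eta=\pm\Imm\rho$, we have $\omega(v,\gamma)=\pm B(\gamma,\gamma)/m$. So this point is resonant if and only if $m\mid 3B(\gamma,\gamma)$. By Lemma \ref{lem-count}(2) and \eqref{eq-HW},
$$
R(\eta\sigma^n)=O(m^{5/4})=O(\theta^{5n/2}).
$$
The two cases together prove \eqref{eq-res}.
\end{proof}

\section{Descent to a rational threefold, Proof of Theorem \ref{thm-proj}}

We keep the notation of Section \ref{sec-mult}. Let $\Sigma\subset A$ be the set of the nine fixed points of $\rho$. Let $\widetilde A\to A$ be the blowup of $\Sigma$, with exceptional divisor $E$. Since $\rho$ acts by a scalar on tangent spaces, its fixed locus on $\widetilde A$ is exactly $E$. So $S\coloneqq\widetilde A/\langle\rho\rangle$ is a smooth projective surface, with a birational morphism $S\to A/\langle\rho\rangle$. Denote by $\pi\colon\widetilde A\to S$ the quotient map.

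\begin{lemma}\label{lem-rational}
The surface $S$ is rational.
\end{lemma}

\begin{proof}
No nonzero holomorphic $1$-form on $\widetilde A$ is $\rho$-invariant, so $q(S)=0$. We have $E\sim K_{\widetilde A}\sim\pi^*K_S+2E$. Thus $\pi^*K_S\sim-E$, and so $h^0(S,2K_S)=0$. By Castelnuovo's criterion \cite[Theorem V.1]{Bea96}, a smooth projective surface with $q=0$ and $h^0(2K)=0$ is rational.
\end{proof}

By Lemma \ref{lem-mult}, $\rho$ acts trivially on $L_P$ for $P\in\Sigma$. Averaging a local generator of $L$ near $P$ therefore gives a $\rho$-invariant local generator. Away from $\Sigma$ the action is free. Hence $L$ descends to a line bundle on $A/\langle\rho\rangle$. Let $L_S$ be its pullback to $S$.

Let $X\to S$ be the $\PP^1$-bundle obtained by adding the section at infinity to the total space of $L_S$. By Lemma \ref{lem-rational}, $X$ is a smooth projective rational threefold. Since $\sigma$ commutes with $\rho$ on $L$, it induces an automorphism $\sigma_S$ of $S$ and an automorphism $f$ of $X$ covering $\sigma_S$.

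\begin{proposition}\label{prop-N}
For every $n\ge1$,
$$
N_n(f)=2(\theta^{4n}+\theta^{-4n}+4)-\tfrac23R_n.
$$
\end{proposition}

\begin{proof}
We first describe the fixed points $Q$ of $\sigma_S^n$, and the scalar $\chi(Q)$ by which $f^n$ acts on the fibre of $L_S$ at $Q$.

Suppose that $Q\in\pi(E)$. The component of $\pi(E)$ containing $Q$ lies over a point $P\in\Sigma$ fixed by $\sigma^n$. This component is $\PP(\C^2)$, and $\sigma_S^n$ acts on it through the matrix $\sigma^n$, with exactly two fixed points. By Lemma \ref{lem-mult}, $\chi(Q)=\chi_{\sigma^n}(P)=1$.

Suppose that $Q\notin\pi(E)$. Then $Q$ has three preimages $P\in A\setminus\Sigma$. For each of them, there is a unique cube root of unity $\eta$ with $\eta\sigma^nP=P$, and $\chi(Q)=\chi_{\eta\sigma^n}(P)$. Conversely, every such pair $(P,\eta)$ with $P\notin\Sigma$ gives a fixed point $Q$.

It follows that $\Fix(\sigma_S^n)$ is finite. The map $f^n$ acts on the fibre $X_Q=\C\cup\{\infty\}$ as multiplication by $\chi(Q)$. So $X_Q$ contains two isolated fixed points of $f^n$ if $\chi(Q)\ne1$, and none if $\chi(Q)=1$. As the fixed points in $\Sigma$ are all resonant, we obtain
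$$
N_n(f)=\frac23\sum_{\eta^3=1}\big(\#\Fix(\eta\sigma^n)-R(\eta\sigma^n)\big).
$$
Now apply \eqref{eq-total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
We have $\theta^4+\theta^{-4}=47$ and $\theta^{-3}=9-4\sqrt5$. Proposition \ref{prop-N} gives the stated formula with
$$
\Phi(z)=-\frac23\sum_{n\ge1}\frac{R_n}nz^n.
$$
By \eqref{eq-res}, $R_n=O(n\theta^{3n})$, so $\Phi$ is holomorphic on $|z|<\theta^{-3}$. By \eqref{eq-res} again, the function
$$
z\Phi'(z)+\frac{2\sqrt5}3\,W(\theta^3z)
$$
extends holomorphically to the larger disc $|z|<\theta^{-5/2}$. By Lemma \ref{lem-lambert}, the circle $|z|=\theta^{-3}$ is a natural boundary of $\Phi'$.
\end{proof}

\section{Reversible recurrences, Proof of Theorem \ref{thm-aff}}

This section is independent of the previous two. Let $t$ and $F$ be as in Theorem \ref{thm-aff}. From $(x',y',u',v')$ we recover $y$, $x$, $v$ and $u$, in this order, by polynomial formulas. So $F$ is a polynomial automorphism.

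The orbits of $F$ are the sequences $(x_n,x_{n+1},u_{2n},u_{2n+1})_{n\in\Z}$ satisfying
\begin{align}
x_{n+1}+x_{n-1}&=x_n^2-20 &&(n\in\Z),\label{eq-base}\\
u_{k+1}-u_{k-1}&=t\,c_ku_k+1 &&(k\in\Z),\label{eq-fibre}
\end{align}
where
$$
c_{2n}\coloneqq x_{n+1}-x_{n-1},\qquad c_{2n+1}\coloneqq x_{n+1}-x_n.
$$
We call a sequence \emph{$n$-periodic} if its minimal period divides $n$.

\begin{lemma}\label{lem-coding}
The terms of a periodic complex solution of \eqref{eq-base} are nonzero real algebraic numbers. For each $n\ge1$, taking signs gives a bijection from the $n$-periodic solutions of \eqref{eq-base} to the $n$-periodic sequences in $\{\pm1\}^{\Z}$.
\end{lemma}

\begin{proof}
Given an $n$-periodic sequence of signs $(s_k)$, consider the map
$$
(x_k)\longmapsto\big(s_k\sqrt{20+x_{k-1}+x_{k+1}}\big)
$$
on $[-6,6]^{\Z/n\Z}$. The radicands lie in $[8,32]$. So the map preserves this cube and has Lipschitz constant at most $1/\sqrt8$ for the supremum norm. Its fixed point solves \eqref{eq-base} and has signs $(s_k)$. This gives $2^n$ distinct $n$-periodic solutions.

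On the other hand, the algebra
$$
\Q[X_k : k\in\Z/n\Z]\big/\big(X_k^2-20-X_{k-1}-X_{k+1} : k\in\Z/n\Z\big)
$$
is spanned by the $2^n$ squarefree monomials. Hence there are no other $n$-periodic complex solutions, and all the solutions are algebraic.
\end{proof}

\begin{definition}
An integer $r$ is a \emph{centre} of a sequence $(x_n)_{n\in\Z}$ if $x_{r-n}=x_n$ for all $n$. A sequence is \emph{symmetric} if it has a centre.
\end{definition}

If $r$ is a centre of a sequence of minimal period $m$, then the set of all its centres is $r+m\Z$. Shifts and reflections of solutions of \eqref{eq-base} are again solutions. So the bijection of Lemma \ref{lem-coding} preserves minimal periods and centres.

\begin{lemma}\label{lem-centre}
Let $(x_n)$ solve \eqref{eq-base}. Then $r$ is a centre if and only if $c_r=0$. In that case $c_{2r-k}=-c_k$ for all $k$.
\end{lemma}

\begin{proof}
The two solutions $(x_n)$ and $(x_{r-n})$ coincide if and only if they agree at two consecutive indices. For $r=2j$, they agree at $j$ and $j+1$ exactly when $x_{j+1}=x_{j-1}$. For $r=2j+1$, they agree at $j$ and $j+1$ exactly when $x_{j+1}=x_j$. This proves the first assertion. If $r$ is a centre, then
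\begin{align*}
c_{2r-2n}&=x_{r-n+1}-x_{r-n-1}=x_{n-1}-x_{n+1}=-c_{2n},\\
c_{2r-2n-1}&=x_{r-n}-x_{r-n-1}=x_n-x_{n+1}=-c_{2n+1}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop-return}
Let $(x_n)$ be a solution of \eqref{eq-base} of minimal period $m$. Let $G$ be the restriction of $F^m$ to the plane $\{(x_0,x_1)\}\times\C^2$.
\begin{enumerate}
\item If $(x_n)$ is not symmetric, then $G^j$ has exactly one fixed point for each $j\ge1$.
\item If $(x_n)$ is symmetric, then $G$ is a nonzero translation.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $G$ sends $(u_0,u_1)$ to $(u_{2m},u_{2m+1})$, where $(u_k)$ solves \eqref{eq-fibre}. It is affine, with linear part
$$
M=\begin{pmatrix}0&1\\1&tc_{2m}\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&tc_1\end{pmatrix}\in\mathrm{SL}_2(\C).
$$
All the $c_k$ are algebraic by Lemma \ref{lem-coding}.

(1) By Lemma \ref{lem-centre}, no $c_k$ vanishes. So $\tr M$ is a polynomial in $t$ with algebraic coefficients and leading term $c_1\cdots c_{2m}t^{2m}\ne0$. Thus $\tr M$ is transcendental. Since $\det M=1$, no eigenvalue of $M$ is a root of unity. Hence $M^j-I$ is invertible for all $j\ge1$.

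(2) Let $r$ be a centre. Let $(h_k)$ be any solution of the homogeneous recurrence $h_{k+1}-h_{k-1}=tc_kh_k$. Since $c_{2r-k}=-c_k$, the sequence $(h_{2r-k})$ is also a solution. Since $c_r=0$, the two solutions agree at $k=r$ and $k=r+1$. Hence $h_{2r-k}=h_k$ for all $k$. The same holds for the centre $r+m$, so $(h_k)$ is $2m$-periodic. Therefore $M=I$, and $G$ is a translation.

Now let $(u_k)$ be any solution of \eqref{eq-fibre}, and put $D_k=u_{r+k}-u_{r-k}$. Adding the equations \eqref{eq-fibre} at the indices $r+k$ and $r-k$ gives
$$
D_{k+1}=D_{k-1}+t\,c_{r+k}D_k+2.
$$
Also $D_0=0$, and $D_1=1$ because $c_r=0$. By induction, $D_m$ is a polynomial in $t$ with algebraic coefficients, of degree at most $m-1$, in which the coefficient of $t^{m-1}$ is $c_{r+1}\cdots c_{r+m-1}$. (For $m=1$ this product is $1$.) No centre lies strictly between $r$ and $r+m$, so this coefficient is nonzero by Lemma \ref{lem-centre}. As $t$ is transcendental, $D_m\ne0$, that is, $u_{r+m}\ne u_{r-m}$. Hence $(u_k)$ is not $2m$-periodic, and $G$ is not the identity.
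\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-aff}]
By Lemma \ref{lem-coding} and Proposition \ref{prop-return}, $\Fix(F^n)$ is in bijection with the set of $n$-periodic sign sequences that are not symmetric. In particular, $F$ is confined. Let $O_m$ be the number of shift orbits of symmetric sign sequences of minimal period $m$. Then
\begin{equation}\label{eq-NF}
N_n(F)=2^n-\sum_{m\mid n}mO_m.
\end{equation}

We count in two ways the pairs $(s,r)$, where $s$ is an $n$-periodic sign sequence and $r\in\Z/n\Z$ is a centre of $s$. A symmetric orbit of minimal period $m\mid n$ contains $m$ sequences, each with $n/m$ centres modulo $n$. So there are $n\sum_{m\mid n}O_m$ pairs.

On the other hand, the involution $k\mapsto r-k$ of $\Z/n\Z$ has $(n+1)/2$ orbits if $n$ is odd. If $n$ is even, it has $n/2+1$ orbits for even $r$ and $n/2$ orbits for odd $r$. Therefore
$$
\beta_n\coloneqq\sum_{m\mid n}O_m=
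\begin{cases}2^{(n+1)/2}&\text{if $n$ is odd},\\ 3\cdot2^{n/2-1}&\text{if $n$ is even},\end{cases}
$$
and
$$
\beta(z)\coloneqq\sum_{n\ge1}\beta_nz^n=\frac{2z+3z^2}{1-2z^2}.
$$
M\"obius inversion gives $O_m=\sum_{k\mid m}\mu(m/k)\beta_k$. Hence
$$
\frac1n\sum_{m\mid n}mO_m=\sum_{jk=n}\frac{\beta_k}{j}\sum_{d\mid j}d\,\mu(d)=\sum_{jk=n}\kappa_j\beta_k.
$$
Together with \eqref{eq-NF}, this yields
$$
\zeta_F(z)=\frac{\exp(-\Psi(z))}{1-2z},\qquad \Psi(z)\coloneqq\sum_{j\ge1}\kappa_j\beta(z^j),
$$
which is the stated formula.

We have $0<|\kappa_j|\le1$ and $\beta(0)=0$. So the series $\Psi$ converges to a meromorphic function on the unit disc. Its $j$-th term has a simple pole at each solution of $z^{2j}=1/2$ and no other pole. For different $j$ these poles lie on different circles, so none of them cancels. Each is therefore an essential singularity of $\zeta_F$.
\end{proof}

\section{Proof of Main Theorem}

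\begin{proof}[Proof of Main Theorem]
(1) Let $(X,f)$ be as in Theorem \ref{thm-proj}. Let $h$ be the automorphism $\operatorname{diag}(1,2,\dots,2^{k-3})$ of $\PP^{k-3}$. Every iterate of $h$ has exactly $k-2$ fixed points. So on the smooth projective rational variety $X\times\PP^{k-3}$ we have $\zeta_{f\times h}=\zeta_f^{\,k-2}$. This function is meromorphic on $|z|<9-4\sqrt5$. If it continued meromorphically across a boundary point, then so would its logarithmic derivative. The latter is the sum of $(k-2)\Phi'$ and a rational function, which contradicts Theorem \ref{thm-proj}.

(2) Take the product of the map $F$ of Theorem \ref{thm-aff} with multiplication by $2$ on $\C^{k-4}$. This is a confined polynomial automorphism of $\C^k$ with zeta function $\zeta_F$.

Finally, a convergent holonomic power series continues analytically along every path that avoids a certain finite subset of $\C$. Neither of the two zeta functions has this property.
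\end{proof}

\begin{remark}
Our constructions do not decide Question \ref{q-AM} for projective surfaces, or for polynomial automorphisms of $\C^2$ and $\C^3$. Also, the automorphism of Theorem \ref{thm-proj} is not confined, since its resonant fibres are curves of periodic points. We do not know whether a confined automorphism of a smooth projective variety can have a transcendental zeta function.
\end{remark}

\end{document}
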